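\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathsf d}
\newcommand{\N}{\mathsf N}
\newcommand{\ee}{\mathbf e}

\title{Sharp decay of correlations in finite lattice gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider lattice gauge theory on $\Z^4$ at weak coupling, with an arbitrary finite structure group. We bound the covariance of local functions with an exponent that is optimal for every pair of plaquettes, and we compute the leading order term of the two-plaquette covariance. For cyclic groups we prove a matching lower bound at all distances. For all groups we determine the inverse correlation length along an axis, up to an error that vanishes in the weak coupling limit. The proofs also give a convergent cluster expansion for non-Abelian groups. These results sharpen theorems of Forsstr\"om and of Adhikari and Cao.
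\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In a lattice gauge theory, the mass gap is read off from the exponential decay of correlations between distant plaquettes. One would therefore like to know both when this decay takes place and how fast it is.

For finite Abelian groups, exponential decay at weak coupling follows from low temperature expansions \cite{Se,B}. Forsstr\"om \cite{F} gave a probabilistic proof with an explicit range and an explicit rate. Adhikari and Cao \cite{AC} extended her method to non-Abelian groups, where defects can be linked and the usual expansion breaks down. More recently, Duncan and Schweinhart \cite{DS} showed that the correlation length of Potts lattice gauge theory is positive and finite at low temperature. These results do not identify the true rate of decay. The aim of this paper is to find it, in every direction and for every finite group.

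\subsection{Lattice gauge theories with Wilson action}
A \emph{box} is a set $B=\prod_{i=1}^4[a_i,b_i]\cap\Z^4$ with integers $a_i<b_i$, and a \emph{cube} is a box with equal sides. Plaquettes are unoriented, and $P_B$ is the set of plaquettes in $B$. The unit vectors are $\ee_1,\dots,\ee_4$.

Fix a non-trivial finite group $G$ and a faithful unitary representation of $G$ with character $\chi$. A \emph{configuration} assigns an element $\sigma(x,y)=\sigma(y,x)^{-1}\in G$ to each oriented edge. For each plaquette $p$ we fix a starting corner and a direction, and let $\sigma_p$ be the ordered product around $p$. Its conjugacy class is $[\sigma_p]$, and $W_p=\Re\chi(\sigma_p)$. For $\beta>0$, the measure with free boundary conditions is
\[
\mu_{B,\beta}(\sigma)\propto\prod_{p\in P_B}u(\sigma_p),\qquad u(g)=e^{2\beta(\Re\chi(g)-\chi(1))}.
\]
The factor $2$ matches the normalization in \cite{F}. We write $\Cov(f_1,f_2)=\E[f_1f_2]-\E[f_1]\E[f_2]$, and $\|f\|$ for the supremum norm.

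\subsection{A distance between plaquettes}
For distinct plaquettes $p,p'$, consider sequences of edges $e_1,\dots,e_k$ with $e_1\subset p$ and $e_k\subset p'$, in which consecutive edges lie on a common plaquette. Let $\dd(p,p')$ be the least possible $k$. A sequence of this length is a \emph{geodesic}, and $\N(p,p')$ is the number of geodesics.

Let $x$ be the difference between the centers of $p'$ and $p$. Call the pair \emph{stacked} if $p$ and $p'$ are parallel and $x$ is orthogonal to them. We will see in Lemma~\ref{lem:dist} that
\begin{equation}\label{eq:dist}
\dd(p,p')=\begin{cases}\|x\|_1+1&\text{if the pair is stacked,}\\ \|x\|_1&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Preliminary notation}
Let $\Delta=\min_{g\ne1}(\chi(1)-\Re\chi(g))>0$, and let $G_0$ be the set of minimizers. Put
\[
\lambda=e^{-2\beta\Delta},\qquad \alpha=\sum_{g\ne1}u(g),\qquad \tau=\Bigl(\sum_{g\ne1}u(g)^2\Bigr)^{1/2},\qquad \theta=10^{13}\tau .
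\]
Here $\alpha$ is the parameter of \cite{F}, and $\lambda\le\tau\le\min(\alpha,|G|^{1/2}\lambda)$. In particular, $\theta\le1$ whenever $2\beta\Delta\ge30+\frac12\log|G|$.

\subsection{Main results}
Our first result is the upper bound.

\begin{theorem}\label{thm:main}
Let $\theta\le1$. As the cube $B$ increases to $\Z^4$, the measure $\mu_{B,\beta}$ converges to a translation invariant measure $\mu_\beta$. Let $P_1,P_2$ be disjoint finite sets of plaquettes, and let $f_i$ be a function of $([\sigma_p])_{p\in P_i}$. Then, under $\mu_\beta$,
\begin{equation}\label{eq:main}
|\Cov(f_1,f_2)|\le\|f_1\|\,\|f_2\|\sum_{p\in P_1}\theta^{\,4\dd(p,P_2)+2}.
\end{equation}
If $G$ is Abelian and $17\alpha<1$, then \eqref{eq:main} holds with $17\alpha$ in place of $\theta$, under every infinite volume limit point.
\end{theorem}

\begin{remark}\label{rem:F}
For Abelian $G$ and $30\alpha<1$, the proof of \cite[Theorem~1.1]{F} gives the bound $C|P_1|\|f_1\|\|f_2\|(30\alpha)^{\dist_B(P_1,P_2)}$. Here $\dist_B(P_1,P_2)$ is the least total number of frustrated plaquettes in two configurations whose frustrated plaquettes connect $P_1$ to $P_2$ through 3-cells. Our proof gives this bound in every box, with $17$ in place of $30$.

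In the bulk, $\dist_B$ is at most $4\dd+2$ and can be much smaller. For example, let $p$ contain an edge $e$ parallel to $\ee_3$, and let $p'=p+n(\ee_1+\ee_2)$. Changing the spins on $e+j(\ee_1+\ee_2)$ for $0\le j\le n$ shows that $\dist_B(p,p')\le6n+6$, whereas $4\dd(p,p')+2\ge8n+2$.
\end{remark}

The next theorem shows that the exponent in \eqref{eq:main} cannot be increased for any group or any pair of plaquettes. It also gives the first order behaviour of the covariance, which was left open in \cite[Remark~1.3]{F}.

\begin{theorem}\label{thm:first}
Let $p\ne p'$ be fixed. As $\beta\to\infty$, we have under $\mu_\beta$
\[
\Cov(W_p,W_{p'})=\bigl(|G_0|\,\Delta^2\,\N(p,p')+o(1)\bigr)\,\lambda^{4\dd(p,p')+2}.
\]
\end{theorem}

An Abelian group with a faithful irreducible representation, as in \cite{F}, is cyclic. In that case $\mu_\beta$ exists for all $\beta$ by Ginibre's inequality \cite{G,FLV}, and we have a lower bound that is uniform in the distance.

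\begin{theorem}\label{thm:lower}
Let $G$ be cyclic, with a faithful one-dimensional representation. For every $\beta>0$ there is $c(\beta)>0$, with $c(\beta)\to1$ as $\beta\to\infty$, such that under $\mu_\beta$
\[
\Cov(W_p,W_{p'})\ge\Delta^2\bigl(c(\beta)\lambda\bigr)^{4\dd(p,p')+2}\qquad\text{for all }p\ne p'.
\]
\end{theorem}

For cyclic groups and $17\alpha<1$, the covariance thus lies between $\Delta^2(c\lambda)^{4\dd+2}$ and $(17\alpha)^{4\dd+2}$ for all pairs of plaquettes. Along an axis we can be more precise, for every group.

\begin{theorem}\label{thm:mass}
Let $p$ be a plaquette. For all sufficiently large $\beta$, the covariances below are positive under $\mu_\beta$, the limit
\[
m(\beta)=-\lim_{n\to\infty}\frac1n\log\Cov(W_p,W_{p+n\ee_1})
\]
exists, and $m(\beta)=8\beta\Delta+o(1)$ as $\beta\to\infty$.
\end{theorem}

Our last theorem treats arbitrary local functions, such as Wilson loops, and also holds in finite volume.

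\begin{theorem}\label{thm:boxes}
Let $\theta\le1$, let $B_1,B_2$ be boxes at $\ell^\infty$ distance $L\ge1$, and let $f_i$ be a function of the spins in $B_i$. Then
\[
|\Cov(f_1,f_2)|\le|B_1|\,\|f_1\|\,\|f_2\|\,\theta^{k}
\]
in each of the following cases.
\begin{enumerate}
\item The measure is $\mu_{B,\beta}$ for a cube $B\supseteq B_1\cup B_2$ of side at least $2\log_2|G|$, and $k=2(L-1)$.
\item The measure is $\mu_\beta$, and $k=4\max(L-1,L'-2)$, where
\[
L'=\max_{s\in\{\pm1\}^4}\ \min_{x\in B_1,\,y\in B_2}s\cdot(y-x).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In our normalization, \cite[Theorem~1.1]{AC} assumes $2\beta\Delta\ge114+4\log|G|$. It bounds the covariance of functions of loop holonomies by $\lambda^{(L-1)/2}$, times a factor that is exponential in the volumes of $B_1$ and $B_2$. Theorem~\ref{thm:boxes} has a larger range and a linear prefactor. In the bulk its rate is asymptotically eight times larger, which is optimal by Theorem~\ref{thm:mass}.
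\end{remark}

\begin{remark}
A cluster expansion for non-Abelian groups was claimed in \cite{SV}, but the authors of \cite{AC} could not reconstruct the proof and describe such an expansion as unavailable. Proposition~\ref{prop:limit} supplies one, and shows that the free energy is analytic when $\theta<1$.
\end{remark}

\begin{remark}
The hypothesis $\theta\le1$ has the right dependence on the size of the group. The regular representation of $\Z_M$ gives Potts lattice gauge theory. For large $M$ its transition occurs at $\lambda=(1+\sqrt M)^{-1}$ \cite{LMR}, where $\tau$ is close to $1$ and $\alpha$ is of order $\sqrt M$.

Our upper bounds do not, however, reach the transition. For Potts lattice gauge theory, exponential decay is conjectured at every non-critical $\beta$ \cite{DS}, and we do not prove this. We also do not determine the polynomial corrections to the decay. For non-cyclic groups, we have lower bounds at fixed $\beta$ only along the axes.
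\end{remark}

\begin{remark}
Comparing two independent copies is the method of \cite{F,AC}. Splitting off a defect along the flat boundary of a box comes from \cite{SV,C}. Grouping defects according to the smaller of their diameters is a multiscale idea of Fr\"ohlich and Spencer \cite{FS}, and the use of a finest such partition is taken from \cite{ABM}. For Abelian groups, Theorem~\ref{thm:mass} is dual to the classical strong coupling asymptotics of the glueball mass \cite{M,Sc}, and we claim no novelty for it in that case. The diagonal slicing of Section~\ref{sec:size} is, to our knowledge, new.
\end{remark}

\subsection{Structure of the paper}
In Section~\ref{sec:prel} we bound covariances in terms of irreducible sets of plaquettes. In Section~\ref{sec:poly} we control the total weight of such sets, and in Section~\ref{sec:size} we find the smallest ones that contain two given plaquettes. Theorems~\ref{thm:main} and~\ref{thm:boxes} are proved in Section~\ref{sec:upper}, Theorems~\ref{thm:first} and~\ref{thm:lower} in Section~\ref{sec:lower}, and Theorem~\ref{thm:mass} in Section~\ref{sec:mass}.

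\section{Preliminaries}\label{sec:prel}

In Sections~\ref{sec:prel}--\ref{sec:size} the structure group is called $H$. It is either $G$ with the weight $u(g)$, or $G\times G$ with the weight $u(g)u(g')$, which we also denote by $u$. The second choice describes two independent copies $\sigma,\sigma'$. A bar marks quantities that belong to this choice.

\subsection{Gauge transformations}
For an $H$-valued function $h$ on the vertices, let $\sigma^h(x,y)=h(x)^{-1}\sigma(x,y)h(y)$. A plaquette is \emph{flat} if $\sigma_p=1$ and \emph{frustrated} otherwise. The set of frustrated plaquettes is the \emph{support} $\supp\sigma$.

We use two standard facts. First, a configuration that is flat on a connected and simply connected subcomplex is \emph{pure gauge} there. That is, it equals $1^h$, where $h$ is unique up to a constant left factor. Second, no 3-cell has exactly one frustrated face (the Bianchi identity).

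\subsection{Irreducible sets}
A \emph{class configuration} $c$ assigns a conjugacy class to each plaquette, and $c|_K$ equals $c$ on $K$ and is trivial elsewhere. Let $n_B(c)$ be the number of $\sigma$ on $B$ with $[\sigma_p]=c_p$ for all $p$, divided by the number of flat configurations. Equivalently, $n_B(c)$ counts \emph{orbits} under the gauge transformations that equal $1$ at a fixed vertex. Define
\[
w_B(S)=\sum_{c\colon\supp c=S}n_B(c)\prod_{p\in S}u(c_p).
\]
Then $\mu_{B,\beta}(\supp\sigma=S)$ is proportional to $w_B(S)$, and $w_B\le\bar w_B$. We call $S$ \emph{a support} if $w_B(S)>0$.

A support $S$ \emph{splits} if it has a partition into non-empty sets $S_1,S_2$ such that
\[
n_B(c)=n_B(c|_{S_1})\,n_B(c|_{S_2})\qquad\text{for all $c$ supported in $S$.}
\]
A non-empty support that does not split is \emph{irreducible}. By repeated splitting, we fix for each support $S$ a partition into irreducible \emph{blocks} over which $n_B$ factorizes. Given $\supp\sigma=S$, the class configurations on different blocks are independent. Also $w_B(S)=w_B(K)w_B(S\setminus K)$ for each block $K$. Hence a given set $K$ is a block with probability at most $w_B(K)$.

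\subsection{Two copies}
Let $S=\supp\sigma\cup\supp\sigma'$ and $\delta f=f(\sigma)-f(\sigma')$. Then
\begin{equation}\label{eq:two}
\Cov(f_1,f_2)=\tfrac12\bar\E[\delta f_1\,\delta f_2],\qquad\bar\E[\delta f_i\mid S]=0,
\end{equation}
where the second identity follows by exchanging the copies. Consequently,
\begin{equation}\label{eq:dep}
|\Cov(f_1,f_2)|\le2\|f_1\|\|f_2\|\;\bar\mu_{B,\beta}(\delta f_1\text{ and }\delta f_2\text{ are dependent given }S).
\end{equation}
For $f_1,f_2$ as in Theorem~\ref{thm:main}, dependence requires a block that meets both $P_1$ and $P_2$. Thus
\begin{equation}\label{eq:irr}
|\Cov(f_1,f_2)|\le2\|f_1\|\|f_2\|\sum_{p\in P_1}\ \sum_{\substack{K\ni p\text{ irreducible}\\K\cap P_2\ne\emptyset}}\bar w_B(K).
\end{equation}

\subsection{Walls}
Let $Q$ be a box and $\Sigma$ a possibly empty union of its three-dimensional faces. Let $\mathcal A(Q,\Sigma,K)$ be the set of configurations on $Q$ that equal $1$ on $\Sigma$ and are flat outside $K$. Assume that one of them has support exactly $K$. A subgraph $W$ of $Q$ is a \emph{wall} for $(Q,\Sigma,K)$ if the following hold.
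\begin{itemize}
\item The edges outside $W$ are divided into two sets $E^-$ and $E^+$, and no plaquette has edges in both.
\item Every $\eta\in\mathcal A(Q,\Sigma,K)$ equals $1^h$ on $W$, for some $h$ that is $1$ on $\Sigma$ and outside $W$.
\end{itemize}
Then $K=K^-\sqcup K^+$, where $K^\pm$ consists of the plaquettes of $K$ with an edge in $E^\pm$.

\begin{lemma}\label{lem:wall}
Let $W$ be a wall.
\begin{enumerate}
\item[(a)] The number of $\eta\in\mathcal A(Q,\Sigma,K)$ with class configuration $c$ is $C_W\,n^-(c|_{K^-})\,n^+(c|_{K^+})$. Here $C_W$ does not depend on $c$, and $n^\pm$ counts the assignments to $E^\pm$ that give the prescribed classes when $\eta=1$ on $W$ and $\Sigma$.
\item[(b)] Under the Gibbs measure conditioned on $\eta|_\Sigma=1$ and $\supp\eta=K$, the spins on the edges of $E^-$ that do not touch $W$ are independent of those on the edges of $E^+$ that do not touch $W$.
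\end{enumerate}
\end{lemma}

\begin{proof}
The map $\eta\mapsto\eta^h$ is a bijection from $\{\eta|_W=1\}$ to $\{\eta|_W=1^h\}$. It preserves all classes, and all spins on edges that do not touch $W$. On $\{\eta|_W=1\}$, the constraints and the weight factorize over $E^-$ and $E^+$.
\end{proof}

For non-empty $K\subseteq P_B$, enlarge the bounding box of $K$ by one unit on every side and intersect it with $B$. Call the result $Q(K)$, and let $\Sigma(K)$ be the union of its faces that are not contained in the boundary of $B$. We say that $K$ is \emph{interior} if $Q(K)$ avoids the boundary of $B$. If $Q(K)$ meets two opposite faces of $B$, we call $K$ \emph{spanning} and redefine $Q(K)=B$ and $\Sigma(K)=\emptyset$. Let $\nu_K$ be the Gibbs measure on $Q(K)$ conditioned on $\eta|_{\Sigma(K)}=1$ and $\supp\eta=K$.

\begin{lemma}\label{lem:box}
Let $S$ be a support. Let $K\subseteq S$ be non-spanning, and suppose that $Q=Q(K)$ contains no plaquette of $S\setminus K$.
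\begin{enumerate}
\item[(a)] For $c$ supported in $S$, we have $n_B(c)=n_B(c|_K)\,n_B(c|_{S\setminus K})$. Moreover, $n_B(c|_K)$ is proportional to the number of $\eta\in\mathcal A(Q,\Sigma(K),K)$ with class configuration $c|_K$.
\item[(b)] Sample $\sigma^\circ$ from $\mu_{B,\beta}(\,\cdot\mid\supp=S\setminus K)$ and write $\sigma^\circ=1^h$ on $Q$. Replace $\sigma^\circ$ on $Q$ by $\eta^h$, where $\eta\sim\nu_K$ is independent. The result has law $\mu_{B,\beta}(\,\cdot\mid\supp=S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Sigma(K)$ contains at least one face from each pair of opposite faces of $Q$, so it is a 3-sphere or a 3-ball. It contains no plaquette of $S$, and hence it is a wall for $(B,\emptyset,S)$. Now (a) follows from Lemma~\ref{lem:wall}(a), since $n_B$ equals $1$ on the trivial class configuration.

By gauge invariance, the partition function inside $Q$ does not depend on the pure gauge values on $\Sigma(K)$. So the spins on $\Sigma(K)$ and outside $Q$ have the same law given $\supp=S$ as given $\supp=S\setminus K$. Given these spins, the configuration in $Q$ has the law of $\eta^h$. This proves (b).
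\end{proof}

In particular, for interior $K$ the weight $w(K)=w_B(K)$ and the property of being irreducible do not depend on $B$. A configuration with interior support $K$ is gauge equivalent to one that is $1$ outside $Q(K)$, so we may regard it as a configuration on $\Z^4$. Moreover, an interior support $K$ splits if $(Q(K),\Sigma(K),K)$ has a wall with $K^-$ and $K^+$ both non-empty.

\begin{lemma}\label{lem:plane}
Let $K$ be a support, and let $\Pi=\{x_i=t\}$, $t\in\Z$, be a hyperplane with vertices of $Q(K)$ on both sides. If $K$ has no plaquette in $\Pi$, then $\Pi\cap Q(K)$ is a wall for $(Q(K),\Sigma(K),K)$. Otherwise $K$ has at least two plaquettes in $\Pi$, and at least four if $K$ is interior.
\end{lemma}

\begin{proof}
In the first case, $\Pi\cap Q(K)$ is a flat three-dimensional box whose intersection with $\Sigma(K)$ is connected or empty. So $h$ can be normalized to be $1$ on that intersection. In the second case, the Bianchi identity gives a second plaquette. If $K$ is interior, it shows that the edges dual to the plaquettes of $K$ in $\Pi\cong\Z^3$ contain a cycle, which has length at least four.
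\end{proof}

\subsection{Geodesics}

\begin{lemma}\label{lem:dist}
Equation \eqref{eq:dist} holds. The centers of the first and last edges of a geodesic $e_1,\dots,e_k$ are at $\ell^1$ distance $k-1$.
\end{lemma}

\begin{proof}
Passing between the center of a plaquette and the center of one of its edges is a \emph{half-step}, which changes one coordinate by $\frac12$. A sequence of $k$ edges gives $2k$ half-steps from $p$ to $p'$, so $\dd\ge\|x\|_1$. For a stacked pair the first and last half-steps are orthogonal to $x$, so $\dd\ge\|x\|_1+1$. This is attained by translating an edge of $p$ along a shortest lattice path.

For other pairs we need a monotone sequence of half-steps along which the number of non-integer coordinates alternates between two and one. If a common direction $i$ of $p$ and $p'$ has $x_i=0$, keep this coordinate fixed and follow a monotone lattice path in the other three. Otherwise $x_i\neq0$ for every direction $i$ of $p$ or $p'$. Choose a direction $i$ of $p$ and a direction $j\ne i$ of $p'$. Keeping coordinate $i$ fixed, move each of the other three to the last integer value it has to take, and then make the final half-step in direction $j$. Now keep coordinate $j$ fixed and complete the path.

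For the second claim, the distance is at most $k-1$. It is at least $\|x\|_1-1$ in general, and at least $\|x\|_1$ for a stacked pair.
\end{proof}

\section{Polymers and their weights}\label{sec:poly}

In this section we group the frustrated plaquettes into sets that interact only through a pairwise exclusion. Throughout, $B$ is a cube of side $\ell\ge2\log_2|G|$, and $\theta\le1$. Distances and diameters of sets of plaquettes refer to their corners, in the $\ell^\infty$ metric.

Let $r(K)=\diam K+2$. Two sets $K,K'$ are \emph{far} if $\dist(K,K')>\min(r(K),r(K'))$, and \emph{near} otherwise. Given $S$, start from the partition into single plaquettes and merge two near parts as long as this is possible. Subsets of far sets are far, so the current partition always refines every partition of $S$ into pairwise far sets. The result is therefore the finest such partition, whatever the order of the merges. Its parts are the \emph{polymers of} $S$, and a set with a single part is a \emph{polymer}. Each part is a polymer, and pairwise far polymers are exactly the polymers of their union.

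\begin{lemma}\label{lem:factor}
If the support $S$ has polymers $K_1,\dots,K_j$, then $n_B(c)=\prod_in_B(c|_{K_i})$ for all $c$ supported in $S$. In particular, irreducible sets are polymers.
\end{lemma}

\begin{proof}
Let $j\ge2$, and let $K$ be a polymer of $S$ with minimal $r(K)$. The others are at distance greater than $r(K)$ from $K$. Hence $r(K)<\ell$, so $K$ is not spanning. Every vertex of $Q(K)$ is within distance $\diam K+1$ of $K$, so $Q(K)$ meets no other polymer. Apply Lemma~\ref{lem:box} and induct.
\end{proof}

It follows that $w_B(S)=\prod_iw_B(K_i)$, and that for every polymer $K$
\begin{equation}\label{eq:peierls}
\mu_{B,\beta}(K\text{ is a polymer of }\supp\sigma)=w_B(K)\,\mu_{B,\beta}(\text{no polymer of $\supp\sigma$ is near }K).
\end{equation}

\begin{lemma}\label{lem:count}
A polymer with $m$ plaquettes has $r(K)\le3m^2$. At most $A^{m-1}$ such polymers contain a given plaquette, where $A=2\cdot10^{10}$.
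\end{lemma}

\begin{proof}
A single plaquette has $r=3$. If near sets of sizes $m_1\le m_2$ are merged, then $r\le r_1+r_2+\min(r_1,r_2)$. By induction this is at most $3(2m_1^2+m_2^2)\le3(m_1+m_2)^2$.

Put $l(q,q')=\max(1,\dist(q,q'))$. Each merge provides a pair of plaquettes, one from each part, with $l\le3m_1^2$. These pairs form a spanning tree of $K$. The product of $m_1$ over all merges is at most $2^{m-1}/m$. This follows by induction, because
\[
\frac{2^{m_1-1}}{m_1}\cdot\frac{2^{m_2-1}}{m_2}\cdot m_1\le\frac{2^{m_1+m_2-1}}{m_1+m_2}.
\]
So the product of $l$ over the tree is at most $12^{m-1}$.

For $t\ge1$, at most $6(2t+3)^4\le3750t^4$ plaquettes $q'$ have $l(q,q')\le t$. Hence $\sum_{q'}l(q,q')^{-5}\le18750$. There are at most $4^{m-1}$ rooted plane trees with $m$ vertices. Summing $12^{5(m-1)}\prod l^{-5}$ over these trees and their embeddings counts every polymer at least once, and gives at most $(4\cdot12^5\cdot18750)^{m-1}\le A^{m-1}$.
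\end{proof}

\begin{lemma}\label{lem:weight}
For every $K\subseteq P_B$ we have $\bar w_B(K)\le(3\tau)^{|K|}$.
\end{lemma}

\begin{proof}
Let $H=G\times G$ and $\bar\tau^2=\sum_{g\in H\setminus\{1\}}u(g)^2=2\tau^2+\tau^4$, so that $\bar\tau\le\frac32\tau$. Let $K_i$ be the set of plaquettes of $K$ that are parallel to $\ee_i$. Choose a hyperplane $\Pi_i$ orthogonal to $\ee_i$ that meets $B$ and contains at most $|K|/\ell$ plaquettes of $K$.

Each orbit has a unique representative that equals $1$ on all edges parallel to $\ee_i$ and on a comb spanning tree of $\Pi_i\cap B$. This representative is determined by the values $\sigma_q$ on the plaquettes that lie in $\Pi_i$ or are parallel to $\ee_i$. Summing over the orbits with support $K$, we get
\[
\sum\prod_{q\in K_i}u(\sigma_q)^2\le|H|^{|K|/\ell}\,\bar\tau^{2|K_i|}.
\]
Each plaquette of $K$ belongs to exactly two of the sets $K_i$. Thus $\prod_{K}u=\prod_{i=1}^4(\prod_{K_i}u^2)^{1/4}$, and H\"older's inequality gives $\bar w_B(K)\le(|H|^{1/\ell}\bar\tau)^{|K|}$. Finally, $|H|^{1/\ell}\le2$.
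\end{proof}

\begin{proposition}\label{prop:sum}
For every vertex $v$ and every $k\ge0$,
\[
\sum_{\substack{K\text{ polymer},\ |K|\ge k\\ \dist(K,v)\le r(K)}}e^{2|K|}\,\bar w_B(K)\le10^{-5}\theta^k .
\]
\end{proposition}

\begin{proof}
Such a polymer of size $m$ contains one of at most $6(6m^2+2)^4\le24576m^8$ given plaquettes. Since $3e^2A\tau\le0.045\,\theta$, the sum is at most $24576A^{-1}\theta^k\sum_{m\ge1}m^8(0.045)^m$. The last series is less than $2$.
\end{proof}

By Lemma~\ref{lem:count}, the size of a non-interior polymer with $\dist(K,v)\le r(K)$ tends to infinity as $B\uparrow\Z^4$. Thanks to the factor $e^{2|K|}$, the total weight of these polymers tends to zero.

The next lemma lets us handle functions that are not determined by plaquette classes.

\begin{lemma}\label{lem:restrict}
Let $B_1,B_2\subseteq B$ be disjoint boxes, and condition on $\supp\sigma=S$.
\begin{enumerate}
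\item[(a)] The law of $\sigma|_{B_1}$ is determined by the polymers $K$ of $S$ with $Q(K)\cap B_1\ne\emptyset$ and their measures $\nu_K$.
\item[(b)] Suppose that for every polymer $K$ of $S$, the restrictions of $\eta\sim\nu_K$ to $Q(K)\cap B_1$ and $Q(K)\cap B_2$ are independent. Then $\sigma|_{B_1}$ and $\sigma|_{B_2}$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from a uniformly chosen flat configuration. Its restrictions to $B_1$ and $B_2$ are independent. Insert the polymers as in Lemma~\ref{lem:box}(b), in order of decreasing $r$, breaking ties lexicographically. The proof of Lemma~\ref{lem:factor} shows that this produces $\sigma$. Only the first polymer can be spanning, and for it the same rule is valid by gauge invariance.

Consider one insertion, which replaces $\sigma^\circ=1^h$ by $\eta^h$ on $Q$. Since $Q\cap B_i$ is connected, we have $h=a_ih_i$ on it, where $h_i$ is determined by $\sigma^\circ|_{B_i}$ and $a_i$ is a constant. The measure $\nu_K$ is invariant under conjugation by constants. So, given $\sigma^\circ$, the law of the new restriction to $B_i$ depends only on $\sigma^\circ|_{B_i}$. Under the hypothesis of (b), the two new restrictions are also conditionally independent. Both claims follow by induction.
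\end{proof}

\begin{proposition}\label{prop:limit}
As the cube $B$ increases to $\Z^4$, the measure $\mu_{B,\beta}$ converges to a translation invariant measure. The free energy extends analytically to the half-plane of $\beta\in\mathbb C$ with $\theta(\Re\beta)<1$.
\end{proposition}

\begin{proof}
We use the theorem of Koteck\'y and Preiss \cite{KP}. Suppose that complex weights satisfy $\sum_{K'\text{ near }K}|w(K')|e^{2|K'|}\le|K|$ for all polymers $K$. Then the partition function of any collection of polymers is non-zero, and its logarithm is a sum $\sum_{\mathcal C}\Phi(\mathcal C)$ over the clusters in that collection. A cluster is a set of polymers that is connected under nearness, and $\Phi(\mathcal C)$ depends only on the weights of its members. Moreover, with $\|\mathcal C\|=\sum_{K'\in\mathcal C}|K'|$,
\begin{equation}\label{eq:KP}
\sum_{\mathcal C\text{ with a member near }K}|\Phi(\mathcal C)|\,e^{\|\mathcal C\|}\le|K|.
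\end{equation}
The hypothesis follows from Proposition~\ref{prop:sum}, applied to the at most $4|K|$ corners of $K$. It also holds for complex $\beta$, because $|u_\beta|=u_{\Re\beta}$. So the functions $|B|^{-1}\log\sum_Sw_B(S)$ are analytic and uniformly bounded on the half-plane. They converge for real $\beta$, and Vitali's theorem gives the second claim.

Fix a finite family of pairwise far polymers. The probability that they are all polymers of $\supp\sigma$ is the product of their weights, times $\exp(-\sum\Phi(\mathcal C))$. Here the sum is over the clusters with a member near the family. For large $B$, those with bounded $\|\mathcal C\|$ consist of interior polymers. By \eqref{eq:KP}, the probability therefore converges to a translation invariant limit.

Fix a box $B_1$. By Proposition~\ref{prop:sum}, the polymers with $Q(K)\cap B_1\ne\emptyset$ all have size less than $k$ with probability $1-O(e^{-2k})$, uniformly in $B$. By inclusion--exclusion, the law of this family of polymers converges. By Lemma~\ref{lem:restrict}(a), so does the law of $\sigma|_{B_1}$.
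\end{proof}

\section{The size of irreducible sets}\label{sec:size}

The goal of this section is Proposition~\ref{prop:size}, which is the source of the exponent $4\dd+2$. We obtain it by slicing $\Z^4$ along a main diagonal.

\subsection{Layers and cuts}
Fix $s\in\{\pm1\}^4$. The \emph{height} of a cell is the scalar product of $s$ with its center. By symmetry, we take $s=(1,1,1,1)$ in the proofs. Vertices, plaquettes and 4-cells have integer heights, while edges and 3-cells have heights in $\Z+\frac12$. The \emph{layer} $\Lambda_t$ is the graph formed by the edges of height $t$. A plaquette of height $j$ has two edges in each of $\Lambda_{j-1/2}$ and $\Lambda_{j+1/2}$.

A 3-cell of height $t$ has six edges in $\Lambda_t$. They form a \emph{hexagon}, which bounds the union of its three lower faces and also the union of its three upper faces. Let $\Lambda_t^*$ be the graph whose edges are the 3-cells of height $t$ and whose vertices are the 4-cells of heights $t\pm\frac12$. It is a layer of the dual lattice. It is bipartite and has no 4-cycles, so its cycles have length at least six.

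Let $K$ be a finite set of plaquettes. We call $t$ a \emph{cut} of $K$ if the 3-cells of height $t$ with both a lower and an upper face in $K$ contain no cycle of $\Lambda^*_t$.

\begin{lemma}\label{lem:cut}
If $t$ is a cut of $K$, then every configuration on $\Z^4$ that is flat outside $K$ is pure gauge on $\Lambda_t$. If $K$ is an interior support, then $\Lambda_t\cap Q(K)$ is a wall for $(Q(K),\Sigma(K),K)$.
\end{lemma}

\begin{proof}
Inside a 4-cell of height $t\pm\frac12$, the layer is a subdivision of the complete graph on four vertices, and the four hexagons are its triangles. If three of them have trivial holonomy, so does the fourth. The 3-cells with non-trivial hexagon therefore form a subgraph of $\Lambda_t^*$ with no vertex of degree one. Each of them has a frustrated lower face and a frustrated upper face. Since $t$ is a cut, there are none.

The translations that preserve $\Lambda_t$ form a group $\Z^3$, and the quotient has two vertices joined by four edges $b_1,\dots,b_4$. So $\pi_1(\Lambda_t)$ is the commutator subgroup of the free group on the elements $b_ib_4^{-1}$, $i\le3$. This subgroup is normally generated by the commutators $b_ib_4^{-1}b_jb_i^{-1}b_4b_j^{-1}$, whose lifts are hexagons. Thus all loops in $\Lambda_t$ have trivial holonomy.

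For the second claim, extend $\eta\in\mathcal A(Q(K),\Sigma(K),K)$ by $1$ and write $\eta=1^h$ on $\Lambda_t$. The vertices of $\Lambda_t$ with $x_i=a$ span a honeycomb lattice, and consecutive honeycombs are joined by edges. Hence every coordinate half-space cuts out a connected subgraph of $\Lambda_t$, and two such subgraphs in different directions intersect. So the vertices of $\Lambda_t$ outside the interior of $Q(K)$ span a connected graph. On this graph $\eta=1$, so we may take $h=1$ there. Finally, let $E^-$ and $E^+$ be the edges below and above height $t$.
\end{proof}

\begin{lemma}\label{lem:four}
If $t$ is not a cut, then $K$ has at least three plaquettes at each of the heights $t\pm\frac12$. If neither $j-\frac12$ nor $j+\frac12$ is a cut, then $K$ has at least four plaquettes at height $j$.
\end{lemma}

\begin{proof}
A plaquette of height $j$ lies in four 4-cells: a \emph{bottom} cell of height $j-1$, two \emph{middle} cells of height $j$, and a \emph{top} cell of height $j+1$. The four 3-cells that contain it form two paths of length two between the middle cells. One passes through the bottom cell in $\Lambda^*_{j-1/2}$, and the other through the top cell in $\Lambda^*_{j+1/2}$. Since cycles have length at least six, the first claim follows.

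Suppose that $K$ has exactly three plaquettes at height $j$, and that neither adjacent layer is a cut. Then the three lower paths form a 6-cycle, and so do the three upper paths. So the three bottom cells are distinct, the three top cells are distinct, and the pairs of middle cells are the sides of a triangle.

The differences between the corners of this triangle have the form $\ee_a-\ee_b$. Its corners are therefore either $v+\ee_a,v+\ee_b,v+\ee_c$ or $v-\ee_a,v-\ee_b,v-\ee_c$ for some $v$. In the first case the three bottom cells coincide, and in the second the three top cells coincide. This is a contradiction.
\end{proof}

\subsection{Chains}
A \emph{chain} is a sequence $\gamma=(e_1,\dots,e_k)$ of edges whose heights increase by one at each step, for some choice of $s$, and in which consecutive edges lie on a common plaquette. By Lemma~\ref{lem:dist}, every geodesic is a chain.

For $g\in H\setminus\{1\}$, let $\sigma_{\gamma,g}$ equal $g$ on $e_1$, equal $g^{\pm1}$ on the other edges of $\gamma$, and equal $1$ elsewhere. The signs are chosen so that the $k-1$ common plaquettes are flat. No other plaquette contains two edges of $\gamma$. The support $T_\gamma$ thus has $3,4,\dots,4,3$ plaquettes at $k+1$ consecutive heights, so $|T_\gamma|=4k+2$. Each of these plaquettes carries $g^{\pm1}$.

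The set $T_\gamma$ determines the edges of $\gamma$. Indeed, an edge of $\gamma$ lies in at least four plaquettes of $T_\gamma$. Any other edge lies in at most three, since it can share a plaquette with at most three edges of $\gamma$.

\begin{lemma}\label{lem:chain}
Suppose that the support of a configuration $\sigma$ on $\Z^4$ consists of $3,4,\dots,4,3$ plaquettes at consecutive heights. Then $\sigma$ is gauge equivalent to some $\sigma_{\gamma,g}$.
\end{lemma}

\begin{proof}
The layer just below the support is a cut, so we may assume that $\sigma=1$ on it. Gauge transformations at successively lower vertices then make all lower layers trivial. We now work upwards.

Let $v$ be a vertex of height $j+1$, and let $y_1,\dots,y_4$ be the spins on the edges that arrive at $v$ from below. The six plaquettes with highest corner $v$ correspond to the pairs $\{a,b\}$. If the two lower edges of such a plaquette carry $1$, it is frustrated exactly when $y_a\ne y_b$. The number of pairs with $y_a\ne y_b$ is $0$ if all $y_a$ agree, is $3$ if exactly one of them deviates from the other three, and is at least $4$ otherwise.

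At the lowest height $j$ of the support, it follows that one vertex has one deviating edge and that the spins agree at all other vertices. A gauge transformation at height $j+1$ makes $\Lambda_{j+1/2}$ trivial except on one edge.

Now suppose that $\Lambda_{j-1/2}$ is trivial except on one edge $e$. The three plaquettes of height $j$ that contain $e$ have three different highest corners. Any other vertex of height $j+1$ accounts for no frustrated plaquettes, or for at least three. Each of the three corners accounts for exactly one if its $y_a$ agree, and for at least two otherwise. It accounts for exactly two only if a single edge deviates and shares a flat plaquette with $e$.

So if there are four frustrated plaquettes at height $j$, a gauge transformation at height $j+1$ makes $\Lambda_{j+1/2}$ trivial except on one edge, which continues the chain. If there are three, then $\Lambda_{j+1/2}$ and all higher layers can be made trivial.
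\end{proof}

Consequently, the orbits with support $T_\gamma$ are exactly those of $\sigma_{\gamma,g}$ for $g\in H\setminus\{1\}$. These orbits are distinct, since $g$ is the holonomy of a fixed loop that uses $e_1$ once and no other edge of $\gamma$.

\begin{proposition}\label{prop:size}
Let $K$ be interior and irreducible, and let $p,p'\in K$ be distinct. Then $|K|\ge4\dd(p,p')+2$. If equality holds, then $K=T_\gamma$ for a geodesic $\gamma$ from $p$ to $p'$.
\end{proposition}

\begin{proof}
We first find $q,q'\in K$ whose centers are at $\ell^1$ distance at least $\dd=\dd(p,p')$. Unless the pair is stacked, we take $p$ and $p'$. For a stacked pair, suppose that $x_i>0$. By the Bianchi identity, the 3-cells $p+[-1,0]\ee_i$ and $p'+[0,1]\ee_i$ have further faces $q,q'\in K$. Their centers are at distance at least $\|x\|_1+1$.

Choose $s$ so that the heights of $q$ and $q'$ differ by their $\ell^1$ distance. The extreme heights of $K$ then differ by some $k\ge\dd$. Since $K$ does not split, Lemma~\ref{lem:cut} shows that there is no cut between them. Lemma~\ref{lem:four} gives $|K|\ge3+4(k-1)+3\ge4\dd+2$.

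If equality holds, Lemma~\ref{lem:chain} gives $K=T_\gamma$ for a chain with $\dd$ edges. Both $p$ and $p'$ contain an edge of $\gamma$. Hence $\gamma$, read in the appropriate direction, is a geodesic.
\end{proof}

\section{Upper bounds on the covariance}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The limit exists by Proposition~\ref{prop:limit}. The sets $K$ in \eqref{eq:irr} are polymers by Lemma~\ref{lem:factor}, and the contribution of the non-interior ones vanishes as $B\uparrow\Z^4$. The interior ones have $|K|\ge4\dd(p,P_2)+2$ by Proposition~\ref{prop:size}. So \eqref{eq:main} follows from Proposition~\ref{prop:sum}.

Now let $G$ be Abelian, let $17\alpha<1$, and let $B$ be any box. By the Poincar\'e lemma, $n_B(c)$ is $1$ if $c$ is a closed 2-form and $0$ otherwise. Hence an irreducible set is connected through 3-cells. Also, $\bar w_B(K)$ is the total weight of the pairs of closed $G$-valued forms whose supports have union $K$.

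Call a non-zero closed form an \emph{atom} if none of its proper non-zero restrictions is closed. Every closed form is a sum of atoms with disjoint supports. The atoms with $m$ plaquettes that contain a given plaquette have total weight at most $5^{m-1}\alpha^m$ \cite[Lemma~3.3]{F}. Indeed, as long as the revealed part of an atom is not closed, the first 3-cell witnessing this leaves at most five choices for the next plaquette. A 3-cell that has a face in an atom has at least two. So $m\ge3$, and the atom uses at most $2m$ 3-cells.

For an atom $\omega$ with $|\omega|$ plaquettes, put $z(\omega)=(17\alpha)^{-|\omega|}\prod_qu(\omega_q)$. For every plaquette $q$,
\[
\sum_{\omega\ni q}z(\omega)e^{|\omega|/4}\le\frac15\sum_{m\ge3}\Bigl(\frac{5e^{1/4}}{17}\Bigr)^m<0.018 .
\]
Color each atom by the copy it belongs to. An atom that uses a given 3-cell contains at least two of its six faces. So the sum of $z(\omega')e^{|\omega'|/4}$ over the colored atoms that share a 3-cell with $\omega$ is at most $2|\omega|\cdot2\cdot3\cdot0.018\le|\omega|/4$. By induction on the depth, the trees of colored atoms with root $\omega$ have total $z$-weight at most $z(\omega)e^{|\omega|/4}$.

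It follows that the pairs of forms whose joint support is connected and contains $p$, and which have at least $k$ frustrated plaquettes in total, have weight at most $0.036\,(17\alpha)^k$. In \eqref{eq:irr} we may take $k=\dist_B(p,P_2)$, which proves the claim in Remark~\ref{rem:F}. For interior $K$ we may take $k=4\dd(p,P_2)+2$, and for the other sets $k\to\infty$ as $B\uparrow\Z^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
Call a polymer $K$ \emph{bad} if its restrictions to $Q(K)\cap B_1$ and $Q(K)\cap B_2$ are dependent under $\bar\nu_K$. By \eqref{eq:dep}, \eqref{eq:peierls} and Lemma~\ref{lem:restrict}(b),
\[
|\Cov(f_1,f_2)|\le2\|f_1\|\|f_2\|\sum_{K\text{ bad}}\bar w_B(K).
\]
If $K$ is bad, then $Q(K)$ meets both boxes, so $\dist(K,v)\le r(K)$ for some $v\in B_1$. By Proposition~\ref{prop:sum}, it suffices to show that $|K|\ge k$. In case (2) we may assume that $K$ is interior.

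There are $L-1$ parallel hyperplanes strictly between the boxes. By Lemma~\ref{lem:wall}(b), none of them gives a wall. So Lemma~\ref{lem:plane} yields $|K|\ge2(L-1)$, and $|K|\ge4(L-1)$ if $K$ is interior.

If $L'\ge3$, choose $s$ attaining $L'$. There are $L'-2$ consecutive layers whose vertices lie strictly between the boxes. By Lemmas~\ref{lem:wall}(b) and~\ref{lem:cut}, none of them is a cut of a bad interior polymer. So Lemma~\ref{lem:four} gives $|K|\ge4(L'-3)+6\ge4(L'-2)$.
\end{proof}

\section{The leading order term and lower bounds}\label{sec:lower}

In this section $p\neq p'$ are fixed, $D=4\dd(p,p')+2$, and $B$ is a large cube.

\begin{proof}[Proof of Theorem~\ref{thm:first}]
By \eqref{eq:two} and Lemma~\ref{lem:factor}, only supports with a polymer containing both $p$ and $p'$ contribute to the covariance. By \eqref{eq:peierls},
\[
\Cov(W_p,W_{p'})=\frac12\sum_{K\ni p,p'}\pi_K\,\bar w_B(K)\,\bar\E[\delta W_p\,\delta W_{p'}\mid S=K].
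\]
Here the sum is over polymers, and $\pi_K$ is the probability that no polymer of $S$ is near $K$. By Proposition~\ref{prop:sum}, the terms with $|K|>D$ contribute $O(\theta^{D+1})=O(\lambda^{D+1})$, and $\pi_K=1-O(\lambda)$ for the other terms. Both estimates are uniform in $B$.

If $|K|\le D$, the conditional expectation vanishes unless a block of $K$ contains both $p$ and $p'$. By Proposition~\ref{prop:size}, this forces $K=T_\gamma$ for a geodesic $\gamma$. Conversely, the $\N(p,p')$ geodesics give distinct polymers $T_\gamma$, each containing $p$ and $p'$. By Lemma~\ref{lem:chain},
\[
\bar w_B(T_\gamma)\,\bar\E[\delta W_p\,\delta W_{p'}\mid S=T_\gamma]=\sum_{g,g'\in G}\bigl(u(g)u(g')\bigr)^D\bigl(\Re\chi(g)-\Re\chi(g')\bigr)^2 .
\]
The largest terms are those in which one of $g,g'$ is $1$ and the other lies in $G_0$. So the sum is $(2|G_0|\Delta^2+o(1))\lambda^D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
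Identify $G$ with $\frac{2\pi}M\Z/2\pi\Z$ in such a way that $W_q=\cos\sigma_q$. Following Ginibre \cite{G}, write $\sigma=a+b$ and $\sigma'=a-b$. Here $a$ and $b$ take values in $\frac\pi M\Z/2\pi\Z$ and satisfy $a_e-b_e\in G$. This parametrization is two-to-one on each edge. By \eqref{eq:two}, the covariance is a positive multiple of
\begin{equation}\label{eq:gin}
\sum_{a,b}\sin a_p\sin a_{p'}\sin b_p\sin b_{p'}\prod_e\frac{1+\cos(Ma_e)\cos(Mb_e)}2\prod_qk(\cos a_q,\cos b_q),
\end{equation}
where
\[
k(s,t)=e^{4\beta(st-1)}=e^{2\beta(s^2-1)}e^{2\beta(t^2-1)}e^{-2\beta(s-t)^2}.
\]
The first group of four sines and every other factor are positive semidefinite kernels in $(a,b)$. Products of such kernels are positive semidefinite, and so have non-negative sums.

Let $\kappa$ be the least eigenvalue of the matrix $(e^{-2\beta(s-t)^2})$, indexed by the distinct values of $\cos(\pi j/M)$. Then $0<\kappa\le1$, and $\kappa\to1$ as $\beta\to\infty$. For any set $I$ of these values, both $\kappa k(s,t)\mathbf 1_{s=t\in I}$ and $k(s,t)-\kappa k(s,t)\mathbf 1_{s=t\in I}$ are positive semidefinite. So inserting a factor $\kappa\mathbf 1_{\cos a_q=\cos b_q\in I}$ cannot increase \eqref{eq:gin}, and this can be done for several plaquettes $q$.

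Fix a geodesic $\gamma$ from $p$ to $p'$ and let $T=T_\gamma$. Let $U\supseteq T$ be the set of plaquettes that share a 3-cell with a plaquette of $T$, so that $|U|\le21D$. Insert the factor with $I=\{\pm\cos(\pi/M)\}$ for $q\in T$, and with $I=\{\pm1\}$ for $q\in U\setminus T$. We obtain
\[
\Cov(W_p,W_{p'})\ge\tfrac12\kappa^{21D}\,\bar\E[\delta W_p\,\delta W_{p'};\mathcal E],
\]
provided that the last expectation is non-negative. Here $\mathcal E$ is the event that both copies are flat on $U\setminus T$, and that for each $q\in T$ one of $\sigma_q,\sigma_q'$ is $0$ and the other is $\pm2\pi/M$.

On $\mathcal E$, the restriction of $(\sigma_q,\sigma_q')$ to $T$ is a closed form. By Lemma~\ref{lem:chain} it is constant up to sign. So the same copy is frustrated at $p$ and at $p'$, and $\delta W_p\,\delta W_{p'}=\Delta^2$. Adding $\sigma_{\gamma,2\pi/M}$ to either copy shows that
\[
\bar\mu_{B,\beta}(\mathcal E)\ge2\lambda^D\mu_{B,\beta}(\sigma\text{ is flat on }U)^2.
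\]
Ginibre's inequality states that non-negative combinations of the functions $\cos\langle j,\sigma\rangle$, with $j$ an integer valued 1-form, have non-negative means and covariances. Since $\mathbf 1_{\sigma_q=0}=\frac1M\sum_{j=0}^{M-1}\cos(j\sigma_q)$, it gives
\[
\mu_{B,\beta}(\sigma\text{ is flat on }U)\ge\prod_{q\in U}\mu_{B,\beta}(\sigma_q=0).
\]
As $B\uparrow\Z^4$, each factor tends to the same number $\pi_0\ge1/M$. By Proposition~\ref{prop:sum}, $\pi_0\to1$ as $\beta\to\infty$. The theorem follows with $c(\beta)=(\kappa\pi_0^2)^{21}$.
\end{proof}

\section{The correlation length along an axis}\label{sec:mass}

Assume that the smallest first coordinate in $p$ is $0$, and let $\Gamma(n)=\Cov(W_p,W_{p+n\ee_1})$ under $\mu_\beta$. We first refine the upper bound by collapsing the straight parts of an irreducible set.

\begin{lemma}\label{lem:collapse}
If $\theta\le1$ and $n\ge3$, then $|\Gamma(n)|\le\chi(1)^2(\lambda^4+\theta^5)^{n-3}$.
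\end{lemma}

\begin{proof}
By \eqref{eq:irr}, we need to bound $\sum\bar w(K)$ over the interior irreducible sets that contain $p$ and $p+n\ee_1$. By Lemma~\ref{lem:plane}, such a set has at least four plaquettes in each hyperplane $x_1=t$ with $2\le t\le n-1$. Call one of the $n-3$ slabs between these hyperplanes \emph{straight} if $K$ has no plaquette in it that is parallel to $\ee_1$.

Consider a straight slab and a configuration that is flat outside $K$. After a gauge transformation, the edges across the slab carry $1$, and then the spins on its two sides coincide. Identify the two sides. This maps $K$ to a set $K'$, and a class configuration $c$ that agrees on the two sides to a class configuration $c'$. We have $\bar n(c)=\bar n(c')$ for such $c$, and $\bar n(c)=0$ for all other $c$ supported in $K$.

In particular, $K$ looks the same on the two sides, and $\bar w(K)\le\lambda^4\bar w(K')$. A splitting of $K'$ would lift to a splitting of $K$, by putting duplicated plaquettes in the same part. So $K'$ is irreducible.

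Collapse all straight slabs, and suppose that $j$ slabs remain. The resulting set is a polymer that contains $p$ and has at least $5j$ plaquettes. Together with the positions of the straight slabs, it determines $K$. By Proposition~\ref{prop:sum},
\[
\sum_K\bar w(K)\le10^{-5}\sum_{j=0}^{n-3}\binom{n-3}j\lambda^{4(n-3-j)}\theta^{5j}=10^{-5}(\lambda^4+\theta^5)^{n-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
The Wilson action is reflection positive \cite{OS,Se}. That is, let $\vartheta$ be the reflection in $x_1=t$, where $t\in\frac12\Z$, and let $B$ be symmetric under $\vartheta$. Then $\E[F\cdot(F\circ\vartheta)]\ge0$ for every real gauge invariant function $F$ of the spins in $\{x_1\ge t\}$. By Proposition~\ref{prop:limit}, this passes to $\mu_\beta$.

Apply it with $t=0$ and $t=-\frac12$ to linear combinations of $W_{p+k\ee_1}-\E W_p$, $k\ge0$. Let $a=1$ if $p$ is parallel to $\ee_1$, and $a=0$ otherwise. We find that the matrices $(\Gamma(k+l+a))_{k,l\ge0}$ and $(\Gamma(k+l+a+1))_{k,l\ge0}$ are positive semidefinite. Hence
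\[
\Gamma(n)\Gamma(n+2)\ge\Gamma(n+1)^2\qquad\text{for all }n\ge1.
\]

If $p$ is parallel to $\ee_1$, then $\dd(p,p+n\ee_1)=n$ and there is one geodesic. Otherwise $\dd(p,p+n\ee_1)=n+1$ and there are four. In both cases, Theorem~\ref{thm:first} shows that $\Gamma(1)$ and $\Gamma(2)$ are positive for large $\beta$, and that $\Gamma(2)/\Gamma(1)=(1+o(1))\lambda^4$.

So all $\Gamma(n)$ are positive, and the ratios $\Gamma(n+1)/\Gamma(n)$ increase to a limit $e^{-m(\beta)}$. Together with Lemma~\ref{lem:collapse}, this gives
\[
(1+o(1))\lambda^4\le e^{-m(\beta)}\le\lambda^4+\theta^5 .
\]
Since $\theta=O(\lambda)$ and $\lambda^4=e^{-8\beta\Delta}$, the theorem follows.
\end{proof}

\end{document}
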